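# Replica and Mode-Coupling theories of simple liquids: the order-parameter expansion at all orders

Claude

*Autonomous unpublished manuscript*

We study the self-consistent equation for the non-ergodicity factor $f(k)$ of a simple liquid. Jacquin and Zamponi expanded the replica version of this equation to order $f^2$, and concluded that the dominant part of the Mode-Coupling kernel is out of reach of statics. We obtain the expansion at all orders, as an explicit sum over graphs built from the direct correlation functions of the liquid. We then apply the same formula to the inter-replica correlation of the force density. This quantity obeys a second static equation, which we prove with an error bound that is uniform in the volume and vanishes with the replica coupling. Its exact $f^2$ term is the complete Mode-Coupling kernel, and no factorization is involved. Finally we compute the next corrections, and sum an infinite class of them into a closed equation that also satisfies the exact sum rule at $f=1$.

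## 1. Introduction

### 1.1 Existing approaches

Mode-Coupling Theory (MCT) and replica theory both describe the glass by an equation of the form $f/(1-f)=M[f]$. In MCT [3],

$$
M_{\rm MCT}(k)=\frac{\rho S(k)}2\int_q\big[v(k,q)+\rho c^{(3)}(q,k-q)\big]^2S(q)S(k-q)f(q)f(k-q),\tag{1}
$$

where

$$
v(k,q)=\frac{k\cdot q\,c(q)+k\cdot(k-q)\,c(k-q)}{k^2}.
$$

Here $\rho$ is the density, $S=1+\rho h$ is the structure factor, and $c$ and $c^{(n)}$ are the direct correlation functions.

On the static side, the starting point is the replicated Hyper-Netted-Chain (RHNC) approximation [4]. Jacquin's thesis [1], and his paper with Zamponi [2], give the exact replicated free energy to third order in the order parameter. The resulting equation is Eq. (1) with $v$ replaced by $1/\rho$. From this they inferred that $v$ has a purely dynamical origin. They also proposed a form for the fourth order, and called for a systematic expansion on the MCT side.

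The closest other work is that of Szamel [5], to whom the idea of using force balance between replicas is due. Assuming that currents vanish in a metastable state, he expressed the off-diagonal direct correlation function as an irreducible correlation of forces. He then obtained MCT, without $c^{(3)}$, by a factorization approximation whose error was not determined. Rizzo [6] extended this comparison to the exponent parameter.

Corrections to MCT have been computed from dynamical diagrams, with approximate vertices [7]. Crisanti [8] related the long-time limit of dynamical field theories to replica diagrams. The role of pair impenetrability has been analysed through a cavity model [9] and a frozen-cage ansatz [10]. Expansions in the bare coupling, rather than in $f$, are known for Gaussian channels in information theory [11].

### 1.2 Questions addressed here

**What is the general term of the replica expansion?** It is given by Eq. (6). We write the free energy explicitly through fifth order, and find that the fourth-order term proposed in [1] is incomplete.

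**Can statics produce the Mode-Coupling kernel?** It can. Eq. (18) establishes an exact static equation, and Section 4.4 shows that its two-mode term is Eq. (1). This removes both the assumption and the factorization of [5].

**What comes after MCT?** The same formula gives every correction. Section 5 contains the two-loop term and a resummation.

## 2. Replicated liquid theory

### 2.1 Vertices of the liquid

We set $k_BT=1$ and work in the grand-canonical ensemble, in a periodic box of volume $V$, with $\int_q=V^{-1}\sum_q$. The particles interact through a stable pair potential, for instance that of harmonic or hard spheres. We write $\delta\rho=\hat\rho-\rho$ for the fluctuation of the microscopic density, and

$$
G(k)=\langle|\delta\rho_k|^2\rangle/V=\rho S(k).
$$

The external field that produces a profile $\rho(x)$ is $\nu(x)=\ln\rho(x)-c^{(1)}(x)$, up to a constant. The vertices of the liquid are minus its higher derivatives:

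$$
U_{n+1}(q_1,\dots,q_n)=c^{(n+1)}(q_1,\dots,q_n)+\frac{(-1)^n(n-1)!}{\rho^n},\qquad n\ge2 .\tag{2}
$$

For an observable $A_k$, let $A_k[\rho]$ be its average in the field $\nu$. Its vertices $A_n(q_1,\dots,q_n)$, with $\sum q_i=k$, are the $n$-th derivatives of $A_k[\rho]$ at the uniform profile.

We use a standard consequence of the Legendre transformation. Cumulants of the density are sums of trees with lines $G$ and vertices $U_n$. Joint cumulants of $A$ and the density are the same trees with one root vertex $A_n$.

### 2.2 Replicas at $m=1$

We couple $m$ copies of the liquid by the weight

$$
\exp\Big(\frac12\sum_{a\ne b}\int_{x,x'}\delta\rho_a(x)\,w(x-x')\,\delta\rho_b(x')\Big).\tag{3}
$$

Using $\hat\rho$ instead of $\delta\rho$ would only shift the chemical potential by an amount proportional to $m-1$.

For two observables in different replicas we write $Q_{AB}(k)=\langle A^1_kB_k^{2*}\rangle/V$, continued to $m=1$. These functions are real by inversion symmetry. The order parameter is

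$$
Q\equiv Q_{\rho\rho}=\rho^2\tilde h=Gf .
$$

At $m=1$, a replica-symmetric matrix with diagonal entry $M_d$ and off-diagonal entry $M_o$ has eigenvalues $M_d$ and $M_d-M_o$. We call the second one transverse. Matrix products act on each eigenvalue separately.

As in [1], expansions are understood as formal power series. They can be read in finite volume, with $w$ supported on finitely many wave vectors, and the thermodynamic limit is taken term by term.

### 2.3 Non-perturbative definition

For $w(k)\ge0$ the limit $m\to1$ has a direct meaning, familiar from pinning fields and Bayesian inference [12]. Draw a configuration $X_0$ from the equilibrium measure $\mu$, and an independent centered Gaussian field $\xi$ of covariance $w$. Set $y=\xi+w*\delta\rho_0$, and denote by a bar the average over

$$
\mu_y(X)=\frac{\mu(X)\,e^{L(X,y)}}{Z(y)},\qquad L=\int y\,\delta\rho-\frac12\int\delta\rho\,(w*\delta\rho).\tag{4}
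$$

By Bayes' rule, $\mu_y$ is the law of $X_0$ given $y$, and the law of $y$ is that of $\xi$ reweighted by $Z$. Therefore $\mathbb E[\bar A\bar B^*]$ is the value at $m=1$ of

$$
\frac{\mathbb E_\xi\big[Z^{m-2}\langle Ae^L\rangle\langle B^*e^L\rangle\big]}{\mathbb E_\xi[Z^m]} .
$$

For integer $m\ge2$, the Gaussian integral over $\xi$ gives back the weight (3). The Taylor coefficients of this ratio in $w$ are polynomials in $m$. The replica prescription thus computes the expansion of

$$
Q_{AB}=\mathbb E[\bar A_k\bar B_k^*]/V ,\tag{5}
$$

which we take as the definition at finite $w$. In particular $0\le f\le1$.

## 3. Expansion at all orders

### 3.1 Diagrammatic structure

By the linked cluster theorem, $Q_{AB}$ is a sum of connected graphs. Their vertices are single-replica cumulants, and their edges are factors $w$ joining different replicas.

We replace each cumulant by its trees. This gives Feynman graphs with the usual symmetry factors, made of the two roots, lines $G$, vertices $U_n$, and a two-leg vertex $w$. The replica index is conserved everywhere except across a $w$, where it must change. Since deleting the $w$'s has to leave trees, there is one restriction:

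**(L)** *Every closed loop contains a $w$.*

Loops inside one replica are absent because they are already summed in the exact $U_n$.

### 3.2 Simplifications at $m=1$

Take a part of a graph that contains at least one $w$. Suppose that all indices imposed on it from outside, by attaching lines or by roots, are equal. The number of admissible labelings of its interior is a polynomial in $m$. This polynomial vanishes at $m=1$, because a single index cannot change across a $w$. Three consequences follow.

1. A part without roots that is attached by one line drops out. Indeed it contains a loop, and hence a $w$.
2. A two-point part whose ends carry the same index reduces to the single line $G$.
3. If the ends of a two-point part carry different indices, every path between them contains a $w$. Loops passing through this part satisfy (L) automatically, and the sum of all such parts is $Q$.

### 3.3 Sum over the replica indices

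Call a graph irreducible if its roots cannot be separated by cutting one line. Let $\Pi_A(k)$ be the sum of the irreducible graphs with two roots $A$ in different replicas.

As in the usual skeleton expansion [13], each irreducible graph is obtained in a unique way by inserting two-point parts into the lines of a *skeleton* $H$. A skeleton has two distinct roots, and its other vertices have degree at least three. It cannot be disconnected by cutting two lines, once an auxiliary line is added between the roots.

The indices of the vertices of $H$ define a partition $\pi$ of these vertices into $|\pi|$ blocks, with the roots in different blocks. By Section 3.2, a line inside a block equals $G$ and a line between blocks equals $Q$. Condition (L) reduces to the requirement that the lines inside the blocks form no loop. We call such partitions *admissible*.

With the indices of the roots fixed, the other blocks can be labeled in $(m-2)(m-3)\cdots(m-|\pi|+1)$ ways. At $m=1$ this is $(-1)^{|\pi|}(|\pi|-2)!$. We arrive at our first result:

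$$
\boxed{\ \Pi_A(k)=\sum_H\frac1{s_H}\sum_{\pi\ {\rm admissible}}(-1)^{|\pi|}\,(|\pi|-2)!\ I_A(H,\pi)\ }\tag{6}
$$

Here $s_H$ is the symmetry factor of $H$ with its roots fixed. The integral $I_A(H,\pi)$ has $A_n$ at the roots, $U_n$ at the other vertices, $G$ inside the blocks and $Q=Gf$ between them.

The order in $f$ is the number of $Q$ lines. A tree of $G$ lines with $j$ vertices carries at least $j+1$ ends of $Q$ lines if it contains a root, and at least $j+2$ otherwise. Each order $\Pi_A^{(n)}$ therefore has finitely many terms.

### 3.4 Variational equation and free energy

The off-diagonal self-energy of the density is $w+\Sigma$. The function $\Sigma$ is Eq. (6) with root vertices $A_n=U_{n+1}$, the extra leg being the amputated external one. The diagonal self-energy vanishes by Section 3.2.

The transverse eigenvalue of the Dyson equation reads $(G-Q)^{-1}=G^{-1}+w+\Sigma$, that is,

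$$
\frac{f(k)}{1-f(k)}=\rho S(k)\big[w(k)+\Sigma(k)\big].\tag{7}
$$

Since $Q=G^2w+O(w^2)$, this equation determines $w$ as a series in $Q$. It is the variational equation of the Legendre-transformed free energy $\Gamma_m$ of [1]. The derivative of $\partial_m\Gamma_m/V$ with respect to $Q$ is $w/2$, so Euler's theorem gives

$$
\frac1V\,\partial_m\Gamma_m\Big|_{m=1}={\rm const}-\frac12\int_k\big[f+\ln(1-f)\big]-\sum_{n\ge2}\frac1{2(n+1)}\int_kQ(k)\,\Sigma^{(n)}(k).\tag{8}
$$

### 3.5 The first three terms

We abbreviate $\int^{(n)}=\int_{q_1,\dots,q_{n-1}}Q(q_1)\cdots Q(q_n)$, with $\sum q_i=k$.

With two or three $Q$ lines, the counting above leaves only the two rooted trees, joined leg to leg. Call a *split* of a tree the set of legs that is separated from the root when one of its internal lines is cut. Two trees form a skeleton exactly when they have no common split, since a common split isolates a self-energy insertion.

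The trees with three legs are $A_3$ and

$$
T_1=A_2(q_1,k-q_1)\,G(k-q_1)\,U_3(q_2,q_3),
$$

together with its permutations $T_2$ and $T_3$. Hence

$$
\Pi^{(2)}_A=\frac12\int^{(2)}A_2^2,\qquad
\Pi^{(3)}_A=\int^{(3)}\Big[\frac16A_3^2+A_3T_1+T_1T_2\Big].\tag{9}
$$

With four $Q$ lines a third tree can appear. It has to lie in a third block, and so has weight $-1$. Either it is joined to each root tree by two lines, or it is a vertex $U_3$ joined by two lines to one root tree and by one line to the other.

Define the pair propagator and the rung

$$
P(q)=Q(q)Q(k-q),\qquad K(q,p)=U_4(q,k-q,-p)+W(q,p)+W(q,k-p),
$$

where $W(q,p)=U_3(q,-p)\,G(q-p)\,U_3(k-q,p-k)$. The rung $K$ is the amputated four-point cumulant without the term that is reducible along $k$. We find

$$
\begin{aligned}
\Pi^{(4)}_A={}&\frac1{24}\int^{(4)}{\sum_{t,t'}}'\,t\,t'
-\frac14\int_{q,p}A_2(q,k-q)P(q)K(q,p)P(p)A_2(p,k-p)\\
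&-\int^{(3)}(A_3+T_2+T_3)\,U_3(q_2,q_3)\,Q(k-q_1)\,A_2(q_1,k-q_1).
\end{aligned}\tag{10}
$$

The primed sum runs over pairs of rooted four-leg trees with no common split. The last term combines two mirror graphs of weight $-1/2$. The tree $T_1$ is missing from it because it would form a self-energy insertion.

For $A_n=U_{n+1}$, the first of Eqs. (9) is the result of [1,2]. The other two expressions give the fourth and fifth orders of the free energy.

### 3.6 Two checks

First set $c^{(n)}=0$ for $n\ge3$. Then $U_4=-2/\rho^3$ and $T_j=S(k-q_j)/\rho^3$, so that

$$
\Sigma^{(3)}=\int_{q_1,q_2}\Big[-\frac13+\rho^2h(k-q_1)h(k-q_2)\Big]\tilde h(q_1)\tilde h(q_2)\tilde h(q_3).
$$

The first term is the cubic term of the RHNC expression $\tilde h-\ln(1+\tilde h)$. The second is the lowest Mayer bridge diagram with two diagonal links, with its correct coefficient. The form proposed in [1] is a multiple of $U_4^2$ alone, normalized by RHNC. It misses this second term.

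Next replace the density by a single variable of unit variance and cumulants $\kappa_n$. Eqs. (9) and (10) become

$$
\Sigma=\frac{\kappa_3^2}2Q^2+\Big(\frac{\kappa_4^2}6-\frac{\kappa_3^4}2\Big)Q^3+\Big[\frac{\kappa_5^2-10\kappa_3^2\kappa_4^2+15\kappa_3^6}{24}-\frac54\kappa_3^2(\kappa_4-\kappa_3^2)\Big]Q^4+\cdots
$$

Solving Eq. (7) gives

$$
Q=w+\Big(\frac{\kappa_3^2}2-1\Big)w^2+\Big(1-2\kappa_3^2+\frac{\kappa_4^2}6\Big)w^3+\Big(\frac{\kappa_5^2}{24}-\frac{5\kappa_4^2}6-\frac{5\kappa_3^2\kappa_4}4+5\kappa_3^2-1\Big)w^4+\cdots
$$

The terms in $\kappa_3^4$, $\kappa_3^6$ and $\kappa_3^2\kappa_4^2$ have cancelled. They must, since the direct expansion in $w$ has too few legs to produce them at these orders. For a spin $\pm1$ we obtain $w-w^2+\frac53w^3-\frac{13}3w^4$. This is the expansion of the exact answer $\mathbb E\tanh(w+\sqrt w\,z)$, with $z$ a standard Gaussian variable.

## 4. The Mode-Coupling kernel from statics

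### 4.1 Vertices of the force density

Let $\mathbf F(x)=\sum_i\delta(x-x_i)\mathbf F_i-\nabla\hat\rho(x)$, where $\mathbf F_i$ is the force exerted on particle $i$ by the other particles of its own replica. For any smooth observable $O$, an integration by parts gives

$$
\langle\mathbf F(x)\,O\rangle=-\Big\langle\sum_i\delta(x-x_i)\nabla_iO\Big\rangle .\tag{11}
$$

For hard spheres we take Eq. (11) as the definition of $\mathbf F$, which then includes the contact forces.

Choosing $O=e^{\int\nu\hat\rho}$ gives the Yvon-Born-Green relation $\mathbf F[\rho]=-\rho\nabla\nu=-\nabla\rho+\rho\nabla c^{(1)}$. For $k\ne0$ we define

$$
D_k=-\frac{i\,k\cdot\mathbf F_k}{\rho k^2},\qquad R_k=D_k+\frac{\delta\rho_k}{G(k)} .
$$

In the presence of the field,

$$
R_k[\rho]=c^{(1)}_k-c(k)\,\delta\rho_k+\int_p\frac{k\cdot p}{\rho k^2}\,\delta\rho_{k-p}\,c^{(1)}_p .
$$

The linear term vanishes, so $R$ is orthogonal to the density. The other vertices are

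$$
R_n(q_1,\dots,q_n)=c^{(n+1)}(q_1,\dots,q_n)+\sum_{j=1}^n\frac{k\cdot(k-q_j)}{\rho k^2}\,c^{(n)}(\{q_i\}_{i\ne j}),\qquad n\ge2 .\tag{12}
$$

### 4.2 The irreducible force overlap

Let $\Lambda$ be the off-diagonal sum of irreducible graphs with one root $R$ and one amputated density leg. The corresponding diagonal sum vanishes, by Section 3.2 and because $R_1=0$. The transverse eigenvalue of this matrix is therefore $-\Lambda$.

Multiplying by the density correlation matrix gives $Q_{R\rho}=\Lambda(G-Q)$. The reducible graphs of $Q_{RR}$ form a matrix with zero diagonal and transverse eigenvalue $\Lambda^2(G-Q)$. Thus $Q_{RR}=\Pi_R-\Lambda^2(G-Q)$, and we define the static memory functional by

$$
\mathcal M(k)\equiv\rho S(k)\,\Pi_R(k)=G\Big[Q_{RR}+\frac{Q_{R\rho}^2}{G-Q}\Big].\tag{13}
$$

This is the irreducible correlation of [5], continued to finite coupling. By Eq. (5), the right-hand side is defined without any expansion. Its expansion in powers of $f$ is Eq. (6) with the root vertices (12).

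### 4.3 An exact equation

From the definition of $R$,

$$
Q_{RR}=Q_{DD}+\frac{2Q_{D\rho}}G+\frac fG,\qquad Q_{R\rho}=Q_{D\rho}+f .
$$

Inserting these in Eq. (13), we get the identity

$$
(1-f)\,\mathcal M-f=(G-Q)\,Q_{DD}+2Q_{D\rho}+Q_{D\rho}^2 .\tag{14}
$$

It remains to show that the right-hand side vanishes with the coupling, even when $f$ does not.

We apply Eq. (11) with $O=e^L$ and find

$$
\bar{\mathbf F}(x)=-\overline{\hat\rho(x)\,\nabla\big(y-w*\delta\rho\big)(x)} .
$$

The bar is the conditional expectation over $X_0$ given $y$. On the configuration $X_0$, the field $y-w*\delta\rho_0$ is exactly the noise $\xi$. Consequently

$$
\bar D_k=-\,\mathbb E\Big[\int_q\frac{k\cdot q}{\rho k^2}\,\hat\rho_{0,k-q}\,\xi_q\ \Big|\ y\Big].\tag{15}
$$

A conditional expectation does not increase the mean square. Moreover $\xi$ is independent of $X_0$, and

$$
\mathbb E|\xi_q|^2=Vw(q),\qquad \langle|\hat\rho_p|^2\rangle=VG(p)+\rho^2V^2\delta_{p,0}.
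$$

We obtain $G\,Q_{DD}\le\eta^2$, with

$$
\eta(k)^2=\rho S(k)\,w(k)+\frac{S(k)}{k^4}\int_q(k\cdot q)^2\,w(q)\,S(k-q).\tag{16}
$$

The Cauchy-Schwarz inequality then gives

$$
Q_{D\rho}^2\le Q_{DD}\,Q\le\eta^2f .\tag{17}
$$

The right-hand side of Eq. (14) is at most $G\,Q_{DD}+2|Q_{D\rho}|$ in absolute value. This proves our second result, valid for every volume, every density and every smooth coupling $w(k)\ge0$:

$$
\boxed{\ \big|\,f(k)-[1-f(k)]\,\mathcal M(k)\,\big|\le\eta(k)^2+2\,\eta(k)\sqrt{f(k)}\ }\tag{18}
$$

Take $w=\varepsilon w_0$ with $\int_qq^2w_0(q)$ finite, and suppose that $S$ remains bounded as $V\to\infty$. Then $\eta=O(\sqrt\varepsilon)$ uniformly in $V$. The glass is defined by sending $V\to\infty$ first and $\varepsilon\to0$ afterwards. Any limit obtained in this way, with $f(k)<1$, satisfies

$$
\frac{f(k)}{1-f(k)}=\mathcal M(k).\tag{19}
$$

We have assumed neither that $f$ is small nor that currents vanish, and no dynamics has been used.

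### 4.4 The two-mode term

Eq. (12) gives $\rho R_2=v(k,q)+\rho c^{(3)}(q,k-q)$. Inserting this in Eq. (9), with $Q=\rho Sf$, we find

$$
\boxed{\ \mathcal M=M_{\rm MCT}[f]+\rho S\,\Pi_R^{(3)}+\rho S\,\Pi^{(4)}_R+\cdots\ }\tag{20}
$$

The whole Mode-Coupling kernel, with its two-body and three-body parts, is the exact leading term of a static expansion. Eqs. (9) and (10) with $A=R$ are its first two corrections.

The third-order calculation of [1,2] is correct, but the conclusion drawn from it does not follow. There are two exact static equations, (7) at $w=0$ and (19), and the limit defining the glass satisfies both.

Their Taylor coefficients are computed on the branch that starts from the liquid. On that branch $w\simeq Q/G^2$ is not zero, and neither is the right-hand side of Eq. (14), so the coefficients need not agree. A two-mode kernel is thus a property of the equation that one chooses to truncate. The two vertices are related by

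$$
R_2=U_3-\frac1{\rho^2k^2}\Big[\frac{k\cdot q}{S(q)}+\frac{k\cdot(k-q)}{S(k-q)}\Big].
$$

The expansion (20) has one structural advantage. For the ideal gas all the $R_n$ vanish, so each of its truncations is exact in that limit. This is not true of the expansion of $\Sigma$.

## 5. Beyond the two-mode approximation

### 5.1 The two-loop correction

MCT is normally used with $c^{(n)}=0$ for $n\ge3$. With this input $R_2=v/\rho$, the higher $R_n$ vanish, and only two skeletons survive at two loops.

The first has one vertex $U_4=-2/\rho^3$, joined to each root by two lines. It has $s_H=4$ and one admissible partition, of weight $-1$.

The second has two vertices $U_3=1/\rho^2$, joined to each other and to both roots, and $s_H=2$. We number its lines $1,\dots,5$, with wave vectors $q$, $k-q$, $q-p$, $p$, $k-p$. Its admissible partitions are:

- two of weight $1$, with $G$ on lines $(1,5)$ or on lines $(2,4)$;
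- five of weight $-1$, with $G$ on a single line;
- one of weight $2$, with $Q$ on all lines.

Their sum is $\prod_iG_i$ times

$$
f_3\big[f_2f_4(1-f_1)(1-f_5)+f_1f_5(1-f_2)(1-f_4)\big]-f_1f_2f_4f_5 .
$$

The two terms in the bracket give equal integrals. Adding the first skeleton, we obtain

$$
\begin{aligned}
\mathcal M_{\text{2-loop}}(k)=S(k)\int_{q,p}&v(k,q)\,v(k,p)\,S_1S_2S_4S_5\\
&\times\Big[S_3f_2f_3f_4(1-f_1)(1-f_5)-\frac\rho2\,h(q-p)\,f_1f_2f_4f_5\Big].
\end{aligned}\tag{21}
$$

Like MCT, this expression needs only the structure factor. The first term vanishes at $f\equiv1$. The second accounts for the static correlation between the two particles of a pair, and we now sum it to all orders.

### 5.2 Resummation of the ladders

We return to the exact vertices. Consider two roots $R_2$ connected through $n$ successive rungs $K$, each link being a pair of $Q$ lines. These graphs are skeletons, and each link has a symmetry factor $1/2$.

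Neighbouring rungs must carry different indices. The number of labelings is an off-diagonal entry of the $(n+1)$-th power of the matrix $1-\delta_{ab}$. This matrix has eigenvalues $0$ and $-1$ at $m=1$, so the entry is $(-1)^n$. Summing the geometric series gives

$$
\mathcal M_{\rm lad}(k)=\frac{G(k)}2\,R_2\cdot\Big[P^{-1}+\frac K2\Big]^{-1}\!\cdot R_2 .\tag{22}
$$

The dots denote integration over $q$. The operators act on functions symmetric under $q\to k-q$.

To give Eq. (22) a meaning beyond the convergence of that series, we introduce for real symmetric $u$ the pair mode

$$
O_u=\frac12\int_q\frac{u(q)\,\delta\rho_q\,\delta\rho_{k-q}}{G(q)G(k-q)}-(\text{its projection on }\delta\rho_k).
$$

Let $P_1(q)=G(q)G(k-q)$. Decomposing the moments into cumulants gives

$$
\frac{\langle|O_u|^2\rangle}V=\frac12\,u\cdot\Big[P_1^{-1}+\frac K2\Big]\cdot u,\qquad
\frac{\langle R_kO_u^*\rangle}V=\frac12\,R_2\cdot u .
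$$

Since $P\le P_1$, the operator in Eq. (22) is non-negative for all $0<f\le1$. We can therefore write

$$
\frac{\mathcal M_{\rm lad}(k)}{G(k)}=\sup_u\Big\{\frac{2\langle R_kO_u^*\rangle-\langle|O_u|^2\rangle}V-\frac12\int_q\frac{u(q)^2}{P_1(q)}\Big[\frac1{f(q)f(k-q)}-1\Big]\Big\}.\tag{23}
$$

The closed equation $f/(1-f)=\mathcal M_{\rm lad}[f]$ has the following properties.

**Positivity and monotonicity.** The choice $u=0$ shows that $\mathcal M_{\rm lad}\ge0$. The last term of Eq. (23) shows that it is non-decreasing in $f$. As in MCT, the iteration started from $f\equiv1$ is therefore monotone.

**Small $f$.** Expanding Eq. (22) gives $\mathcal M_{\rm lad}=M_{\rm MCT}+O(f^4)$.

**Sum rule at $f\equiv1$.** The last term of Eq. (23) vanishes, and the supremum is the squared norm of the projection of $R_k$ on the pair modes. For a smooth pair potential, $R_k$ is quadratic in the density and orthogonal to $\delta\rho_k$, so it is itself a pair mode. Thus, at every density,

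$$
\mathcal M_{\rm lad}[f\equiv1]=\rho S(k)\,\langle|R_k|^2\rangle/V .\tag{24}
$$

This is the exact value of $\mathcal M$ when the field $y$ determines the configuration. Indeed $Q_{RR}\to\langle|R_k|^2\rangle/V$ in that limit. Also $-Q_{R\rho}$ is the mean conditional covariance of $R_k$ and $\delta\rho_k$, per unit volume. By the Cauchy-Schwarz inequality, the second term of Eq. (13) is bounded by the conditional variance of $R_k$, which tends to zero.

MCT violates Eq. (24) already at low density. In that limit $K/2$ acts as multiplication by $h(r)/\rho^2$ in the relative coordinate of the pair. With $g=1+h$,

$$
\mathcal M_{\rm lad}[f\equiv1]=\frac\rho{k^4}\int_r(1-\cos k\cdot r)\,\frac{(k\cdot\nabla g)^2}{g(r)} ,
$$

whereas MCT gives the same integral without the denominator. A denominator of this kind expresses pair impenetrability in [9,10]. Here it comes from a definite class of graphs of an exact expansion.

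## 6. Conclusion and discussion

We have obtained the following results.

- The order-parameter expansion of replica theory, previously known to third order in the free energy, is given at all orders by Eqs. (6)–(8).
- The irreducible force overlap satisfies the static equation (19), with the volume-uniform bound (18) at finite coupling.
- The Mode-Coupling kernel is the exact two-mode term of this equation, and all its corrections are determined by the $c^{(n)}$ of the liquid.
- The ladder graphs sum to a positive, monotone functional that reduces to MCT at small $f$ and is exact at $f\equiv1$.

These results have limits. We do not claim that the series converge. Even for a single bounded non-Gaussian variable, the overlap is not analytic at $w=0$ [14]. A truncation used at the transition, where $f$ is not small, remains an approximation.

The bound (18) concerns the equilibrium measure, and does not establish that a solution with $f\ne0$ exists. On the metastable branches of mean-field theory, only the algebraic identity (14) and the formal expansions are available.

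Finally, we have not solved the corrected equations numerically, and we do not claim that the ladder closure is exact in high dimensions. Eq. (21) requires the same input as MCT, as does Eq. (22) when $c^{(n\ge3)}=0$. Solving them for hard and harmonic spheres is the next step.

## References

[1] H. Jacquin, *Glass and jamming transition of simple liquids: static and dynamic theory*, arXiv:1307.3997.

[2] H. Jacquin and F. Zamponi, *Systematic expansion in the order parameter for replica theory of the dynamical glass transition*, arXiv:1211.3468.

[3] U. Bengtzelius, W. Götze and A. Sjölander, J. Phys. C **17**, 5915 (1984).

[4] M. Mézard and G. Parisi, J. Phys. A **29**, 6515 (1996).

[5] G. Szamel, *Dynamic glass transition: bridging the gap between mode-coupling theory and the replica approach*, arXiv:1004.3526.

[6] T. Rizzo, arXiv:1209.5578.

[7] G. Szamel, arXiv:0705.3645 and arXiv:1209.6622; G. Szamel, E. Flenner and H. Hayakawa, arXiv:1305.4136; C. C. L. Laudicina, L. M. C. Janssen and G. Szamel, arXiv:2512.13092.

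[8] A. Crisanti, arXiv:0710.0601.

[9] G. Szamel, Phys. Rev. Lett. **119**, 155502 (2017).

[10] H. Cang, arXiv:2611.11806.

[11] D. Guo, Y. Wu, S. Shamai and S. Verdú, arXiv:1004.3332; M.-T. Nguyen, arXiv:2303.02500.

[12] R. Monasson, Phys. Rev. Lett. **75**, 2847 (1995); S. Franz and G. Parisi, Phys. Rev. Lett. **79**, 2486 (1997); H. Nishimori, *Statistical Physics of Spin Glasses and Information Processing* (Oxford University Press, 2001).

[13] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960); C. De Dominicis and P. C. Martin, J. Math. Phys. **5**, 14 (1964).

[14] Y. Zhang, *Zero-SNR analyticity of the scalar MMSE is equivalent to Gaussianity*, arXiv:2609.15048.
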